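\documentclass{amsart}
\usepackage{amssymb}

\title{The Crystal Commutor via Shapes of Subwords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\dom}{dom}
\newcommand{\e}{\widetilde{e}}
\newcommand{\f}{\widetilde{f}}

\begin{document}

\begin{abstract}
We give a short direct proof of Lenart's theorem that van Leeuwen's local moves compute the Henriques--Kamnitzer commutor. Every entry of the growth diagram is identified as the highest weight of the component of a subword of one fixed word, and the commutor is read off from this formula.
\end{abstract}

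\maketitle

\section{Introduction}

Let $\mathfrak g$ be a complex semisimple Lie algebra. Henriques and Kamnitzer \cite{hk}, following an idea of Berenstein, used Lusztig's involution to construct isomorphisms $\sigma_{A,B}\colon A\otimes B\to B\otimes A$ of $\mathfrak g$-crystals, called the {\em commutor}. Lenart \cite[Theorem 4.4]{len} proved that, for crystals embedded in tensor products of minuscule crystals, the commutor is computed by van Leeuwen's {\em jeu de taquin} \cite{vl}. The latter fills in a rectangular {\em growth diagram} by a local rule. Lenart's proof starts from van Leeuwen's theorems on these diagrams, settles the case of one row by multiplicity-freeness, and writes a local move as a composite of two commutors. It ends with an induction on the size of the rectangle, based on an identity in the cactus group. Westbury \cite{wes} streamlined this last step by means of gluing lemmas valid in any coboundary category, taking the description of the minuscule local move from \cite{len,vl}. A recent treatment of the local moves through commutors and the cactus group is given in \cite{svy}.

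In this paper, we prove the theorem by solving the recursion. Let $\sh(x)$ denote the highest weight of the component containing a word $x$. For any word $x$ and letters $h,v$, the four weights $\sh(x)$, $\sh(hx)$, $\sh(xv)$, $\sh(hxv)$ obey the local rule (Lemma \ref{local}). This gives a closed formula for the whole diagram, and its last row is the definition of the commutor read backwards (Theorem \ref{main}). The proof uses only the tensor product rule and the defining properties of Lusztig's involution. It needs no cactus relation, no multiplicity-freeness, and no result of \cite{len} or \cite{vl}.

Several of the ideas have precedents. The fact that a slide is effected by raising operators is due to van Leeuwen \cite{vl}; Lemma \ref{local}, which we prove in full, is essentially a reformulation of it. Pfannerer, Rubey, and Westbury \cite[Corollary 4.19]{prw} deduce a slide-like description of the commutor from Lenart's theorem. In type $A$, it is classical to read the entries of a growth diagram as shapes of rectified subtableaux \cite[Appendix 1]{sta}. Related readings, through raising operators on subwords and through distances in the affine Grassmannian, appear in \cite[Section 5]{gppss} and \cite{akh}, respectively. Our contribution is to use such a reading, in arbitrary type, in place of the coboundary formalism.

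\section{Background on Crystals and Words}

This section fixes notation and collects standard facts, for which see \cite{hk,kas}.

\subsection{Root systems}

Let $\alpha_a$, for $a\in I$, be the simple roots, with coroots $\alpha_a^\vee$ and reflections $s_a$. Let $W$ be the Weyl group and $w_\circ$ its longest element, and define $a^*$ by $\alpha_{a^*}=-w_\circ(\alpha_a)$. The dominant weight in the orbit $W\gamma$ is written $\dom_W(\gamma)$. A weight $\gamma$, dominant or not, is {\em minuscule} if $\langle\gamma,\alpha^\vee\rangle\in\{0,\pm1\}$ for every root $\alpha$.

\subsection{Crystals}

By a {\em crystal} we mean a finite disjoint union of crystals $B_\lambda$ of finite dimensional irreducible representations, with root operators $\e_a,\f_a$. Crystals have an associative and functorial tensor product. The connected crystal $B_\lambda$ has a unique {\em highest} element (killed by all $\e_a$), of weight $\lambda$, and a unique {\em lowest} element (killed by all $\f_a$), of weight $w_\circ(\lambda)$. The {\em shape} $\sh(x)$ of an element $x$ is the weight of the highest element in its component.

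An {\em anti-isomorphism} is a bijection $\theta$ between crystals such that
\[\wt\circ\,\theta=w_\circ\circ\wt\,,\qquad \theta\e_a=\f_{a^*}\theta\,,\qquad \theta\f_a=\e_{a^*}\theta\,.\]
It exchanges highest and lowest elements, and hence preserves shapes. A composite of two anti-isomorphisms is an isomorphism.

\subsection{Words}

If $\omega$ is dominant and minuscule, then $B_\omega$ is the orbit $W\omega$. Here $\e_a(\gamma)=\gamma+\alpha_a$ if $\langle\gamma,\alpha_a^\vee\rangle=-1$, and $\f_a(\gamma)=\gamma-\alpha_a$ if $\langle\gamma,\alpha_a^\vee\rangle=1$; otherwise the operators give $0$.

A {\em word} $x=x_1\ldots x_n$ is a possibly empty sequence of minuscule weights. We regard it as an element of the tensor product of the crystals $Wx_1,\ldots,Wx_n$, so that concatenation is the tensor product. Its {\em path} is the sequence of {\em vertices} $\gamma_t:=x_1+\ldots+x_t$, for $0\le t\le n$. For words, the tensor product rule (in the convention of \cite{len}) takes the following form, familiar from Littelmann's path model \cite{lit}. Consider the positions $t$ at which $\langle\gamma_t,\alpha_a^\vee\rangle$ is minimal.
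\begin{itemize}
\item If $t$ is the first such position, then $\e_a$ adds $\alpha_a$ to the letter $x_t$, that is, to the vertices $\gamma_t,\ldots,\gamma_n$. It gives $0$ if $t=0$.
\item If $t$ is the last such position, then $\f_a$ subtracts $\alpha_a$ from the letter $x_{t+1}$. It gives $0$ if $t=n$.
\end{itemize}
This rule has three immediate consequences. Subwords are always understood to be consecutive.
\begin{enumerate}
\item[(W1)] A word is highest if and only if all its vertices are dominant. Its prefixes are then highest as well.
\item[(W2)] When a root operator acts on a word, each subword either stays the same or is acted on by that operator. So the shape of the subword in given positions is constant on each component. By (W1), the highest word in the component of $x$ therefore has vertices $\sh(x_1\ldots x_t)$, for $0\le t\le n$.
\item[(W3)] The map $x\mapsto x^*:=w_\circ(x_n)\ldots w_\circ(x_1)$ is an anti-isomorphism, and $(xy)^*=y^*x^*$. Indeed, vertex $t$ of $x^*$ pairs with $\alpha_{a^*}^\vee$ to give $\langle\gamma_{n-t}-\gamma_n,\alpha_a^\vee\rangle$, so first and last minima are exchanged.
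\end{enumerate}

\subsection{The commutor}

{\em Lusztig's involution} $\eta$ is the unique anti-isomorphism of a crystal onto itself that preserves every component. The commutor is defined in \cite{hk} by
\begin{equation}\label{defcomm}
\sigma_{A,B}(x,y):=\eta_{B\otimes A}\bigl(\eta_B(y),\eta_A(x)\bigr)\,.
\end{equation}
The map $(x,y)\mapsto(\eta(y),\eta(x))$ is an anti-isomorphism by the tensor product rule, and every anti-isomorphism commutes with $\eta$ by uniqueness. Hence $\sigma_{A,B}$ is an isomorphism, with inverse $\sigma_{B,A}$.

\section{Van Leeuwen's Growth Diagram}\label{diagram}

We recall the algorithm in the notation of \cite[Section 3]{len}. Fix two highest words
\[b_{\pi'}=\pi_1'\ldots\pi_l'\,,\qquad b_\pi=\pi_1\ldots\pi_k\,,\]
of weights $\pi'$ and $\pi$, and identify $B_{\pi'}$ and $B_\pi$ with their components. A highest element of $B_{\pi'}\otimes B_\pi$ has the form $(b_{\pi'},p)$, where $p=p_1\ldots p_k\in B_\pi$ and the word $b_{\pi'}p$ has dominant vertices. An isomorphism is determined by its values on such elements.

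The {\em growth diagram} of $(b_{\pi'},p)$ is the array of weights $\lambda^{[i,j]}$, for $0\le i\le k$ and $0\le j\le l$, with boundary values
\begin{equation}\label{boundary}
\lambda^{[0,j]}=\pi_1'+\ldots+\pi_j'\,,\qquad \lambda^{[i,l]}=\pi'+p_1+\ldots+p_i\,,
\end{equation}
which satisfies the {\em local rule}
\begin{equation}\label{rule}
\lambda^{[i+1,j]}=\dom_W\bigl(\lambda^{[i,j]}+\lambda^{[i+1,j+1]}-\lambda^{[i,j+1]}\bigr)
\end{equation}
for $0\le i<k$ and $0\le j<l$. These conditions determine the array, as one sees by letting $i$ increase and $j$ decrease. The edge labels used in \cite{len} are the differences of adjacent entries. The output of the algorithm is $(b_\pi,p')$, where
\begin{equation}\label{output}
p'=p_1'\ldots p_l'\,,\qquad p_j':=\lambda^{[k,j]}-\lambda^{[k,j-1]}\,.
\end{equation}
We do not assume that $p'$ lies in $B_{\pi'}$, or even that it is a word; this will follow from the proof.

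\section{The Realization of the Commutor}

We first show that shapes of subwords obey the local rule.

\begin{lemma}\label{local}
For any word $x$ and any minuscule weights $h$ and $v$, we have
\[\sh(xv)=\dom_W\bigl(\sh(x)+\sh(hxv)-\sh(hx)\bigr)\,.\]
\end{lemma}

\begin{proof}
By (W2), we may assume that $hxv$ is highest. Write $y:=xv=y_1\ldots y_n$. The weights $\lambda_t:=h+y_1+\ldots+y_t$, for $0\le t\le n$, are then dominant, and $\sh(hxv)-\sh(hx)=y_n$. Define
\[\mu_0:=0\,,\qquad \mu_t:=\dom_W(\mu_{t-1}+y_t)\,.\]
It suffices to find a word with path $\mu_0,\ldots,\mu_n$ in the component of $y$. Indeed, such a word is highest, so (W2) gives $\sh(x)=\mu_{n-1}$ and $\sh(xv)=\mu_n$.

Say that a word in this component is {\em at stage $t$} if its path has the form
\[\mu_0,\,\ldots,\,\mu_{t-1},\;\lambda_t-\beta,\,\ldots,\,\lambda_n-\beta\,,\qquad\text{with $\beta\in Wh$ and $\lambda_t-\beta\in W\mu_t$}\,.\]
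The word $y$ is at stage $0$, with $\beta=h$.

Let $z$ be at stage $t$, and suppose that $\langle\lambda_t-\beta,\alpha_a^\vee\rangle<0$ for some $a$. All the weights $\lambda_s$ and $\mu_s$ are dominant, and $\beta$ is minuscule. So $\langle\beta,\alpha_a^\vee\rangle=1$, and the pairing of the vertices of $z$ with $\alpha_a^\vee$ is nonnegative before position $t$, equal to $-1$ at position $t$, and at least $-1$ afterwards. Hence $\e_a$ adds $\alpha_a$ to the vertices from position $t$ on. This replaces $\beta$ by $\beta-\alpha_a=s_a(\beta)$, and $\lambda_t-\beta$ by $s_a(\lambda_t-\beta)$. Thus $\e_a(z)$ is again at stage $t$.

Raising operators can be applied only finitely often, so we reach a word at stage $t$ for which $\lambda_t-\beta$ is dominant, and therefore equal to $\mu_t$. If $t=n$, this is the required word. If $t<n$, then $\lambda_{t+1}-\beta=\mu_t+y_{t+1}\in W\mu_{t+1}$, so the word is at stage $t+1$, and we continue.
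\end{proof}

We can now prove Lenart's theorem, in the setup of Section \ref{diagram}.

\begin{theorem}\label{main}
We have
\[\sigma_{B_{\pi'},B_\pi}(b_{\pi'},p)=(b_\pi,p')\qquad\text{and}\qquad\sigma_{B_\pi,B_{\pi'}}(b_\pi,p')=(b_{\pi'},p)\,.\]
\end{theorem}

\begin{proof}
Let $c=c_1\ldots c_l:=\eta(b_{\pi'})$ be the lowest word of $B_{\pi'}$, and put $u_j:=(c_1\ldots c_j)^*$. We claim that
\begin{equation}\label{formula}
\lambda^{[i,j]}=\sh(u_j\,p_1\ldots p_i)\,.
\end{equation}
The word $u_{j+1}$ is $u_j$ with one letter prepended, so the right-hand side satisfies (\ref{rule}) by Lemma \ref{local}. It also satisfies (\ref{boundary}). For $i=0$, properties (W3) and (W2) give $\sh(u_j)=\sh(c_1\ldots c_j)=\pi_1'+\ldots+\pi_j'$. For $j=l$, the word $u_l=c^*$ is highest of weight $\pi'$. Thus $u_lp$ has dominant vertices, just as $b_{\pi'}p$ does, and $\sh(u_lp_1\ldots p_i)=\pi'+p_1+\ldots+p_i$. This proves (\ref{formula}).

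The word $\sigma_{B_{\pi'},B_\pi}(b_{\pi'},p)$ is highest, and by (\ref{defcomm}) it lies in the component of $\eta(p)\,c$. Its first $k$ letters form a highest word in $B_\pi$, namely $b_\pi$. By (W2), its vertex in position $k+j$, for $0\le j\le l$, is
\[\sh\bigl(\eta(p)\,c_1\ldots c_j\bigr)=\sh\bigl(u_j\,\eta(p)^*\bigr)=\sh(u_j\,p)=\lambda^{[k,j]}\,.\]
The first equality is (W3). The second holds because $y\mapsto\eta(y)^*$, a composite of two anti-isomorphisms, maps $B_\pi$ isomorphically onto its image, and remains an isomorphism when tensored with an identity map. The third is (\ref{formula}). By (\ref{output}), the last $l$ letters of our word form $p'$. This is the first assertion, and the second follows since $\sigma_{B_\pi,B_{\pi'}}$ is the inverse of $\sigma_{B_{\pi'},B_\pi}$.
\end{proof}

\begin{remarks}
(1) Van Leeuwen's basic results on these diagrams come out as corollaries. By (\ref{formula}) and (W2), we have $\lambda^{[i,0]}=\pi_1+\ldots+\pi_i$, so the first column is the path of $b_\pi$, whatever $p$ is. The theorem shows that $p'\in B_{\pi'}$, and that the algorithm is a weight-preserving bijection between the highest elements of $B_{\pi'}\otimes B_\pi$ and those of $B_\pi\otimes B_{\pi'}$. Applied with $\pi$ and $\pi'$ interchanged, it shows that the same algorithm computes the inverse bijection.

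(2) The hypotheses are exactly those of \cite[Theorem 4.4]{len}. If $\mathfrak g$ is simple and not of type $E_8$, $F_4$, or $G_2$, then every dominant weight is the weight of a highest word \cite{ste}, so the theorem covers all pairs $\pi',\pi$. We make no claim about the extension to quasi-minuscule letters conjectured in \cite{len}.
\end{remarks}

\begin{example}
We illustrate (\ref{formula}) on the example of type $A_2$ in \cite{len}. Write $1,2,3$ for the weights of the vector representation, so that $w_\circ$ exchanges $1$ and $3$. Take $b_{\pi'}=112$, $b_\pi=11$, and $p=32$. Then $c=323$, so $u_1=1$, $u_2=21$, and $u_3=121$. The words $u_j\,p_1\ldots p_i$ are shown on the left and their shapes on the right, with $i$ increasing upwards and $j$ to the right.
\[
\begin{array}{cccc}
32&132&2132&12132\\
3&13&213&1213\\
\emptyset&1&21&121
\end{array}
\qquad\qquad
\begin{array}{cccc}
(2,0,0)&(2,1,0)&(2,2,0)&(2,2,1)\\
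(1,0,0)&(1,1,0)&(2,1,0)&(2,1,1)\\
(0,0,0)&(1,0,0)&(2,0,0)&(2,1,0)
\end{array}
\]
Each of the six squares satisfies (\ref{rule}). The differences along the top row give $p'=223$, so the commutor sends $(112,32)$ to $(11,223)$.
\end{example}

\end{document}
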